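\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\even}{\Gamma_{\mathrm{even}}}
\newcommand{\NCeven}{NC^{\mathrm{even}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Approximating the Dunkl operators in power sum coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yao's equivalences between the asymptotics of the coefficients of a Bessel generating function and the asymptotics of the associated power sums. The proof covers the root systems of types A, BC, and D with complex multiplicities in the regime $|\theta N|\to\infty$. In the coordinates $q_k=\theta Np_k$, the normalized power sums of the Dunkl operators converge to differential operators with constant coefficients, whose symbols are the moment-cumulant polynomials. Both directions of each equivalence follow from this limit by linear algebra.
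\end{abstract}

\maketitle

\section{Introduction}

For $N\geq 2$, let $F_N$ be a formal power series in $N$ variables that is invariant under a reflection group of type A, BC, or D. We compare two families of numbers attached to $F_N$. The first consists of the coefficients of $\log F_N$ in the power sum basis. The second consists of the constant terms obtained by applying power sums of Dunkl operators to $F_N$. The main theorem of \cite{Yao25} says that the $N\to\infty$ asymptotics of either family determine those of the other. The goal of this paper is to derive that theorem, in full, from a one-variable computation.

\subsection{Notation}

We keep the notation of \cite{Yao25}. Let $\Gamma$ be the set of nonempty partitions and $\even$ the set of those whose parts are all even. The size and length of $\lambda\in\Gamma$ are $|\lambda|$ and $\ell(\lambda)$. Put $p_k\triangleq x_1^k+\cdots+x_N^k$, $p_\lambda\triangleq\prod_ip_{\lambda_i}$, and $e\triangleq x_1\cdots x_N$. The constant term of a series $F$ is $[1]F$.

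Let $s_{ij}$ exchange $x_i$ and $x_j$, and let $\tau_i$ replace $x_i$ by $-x_i$. For complex numbers $\theta,\theta_0,\theta_1$, which may depend on $N$, the Dunkl operators \cite{Dun89} are
\begin{align*}
\D_i(A^{N-1}(\theta))&\triangleq\partial_i+\theta\sum_{j\neq i}\frac{1-s_{ij}}{x_i-x_j},\\
\D_i(BC^N(\theta_0,\theta_1))&\triangleq\partial_i+\theta_1\frac{1-\tau_i}{x_i}+\theta_0\sum_{j\neq i}\left(\frac{1-s_{ij}}{x_i-x_j}+\frac{1-\tau_i\tau_js_{ij}}{x_i+x_j}\right),
\end{align*}
and $\D_i(D^N(\theta))\triangleq\D_i(BC^N(\theta,0))$. Given one of these three systems $\mathcal R$ and a partition $\nu$, we abbreviate $\D_i(\mathcal R)$ to $\D_i$ and write
\[
\D(p_\nu)\triangleq\prod_{i=1}^{\ell(\nu)}\sum_{j=1}^N\D_j^{\nu_i},\quad
[p_\nu,F]_{\mathcal R}\triangleq[1]\D(p_\nu)F,\quad
[ep_\nu,F]_{\mathcal R}\triangleq[1]\D_1\cdots\D_N\D(p_\nu)F.
\]
When $\nu$ is empty, $\D(p_\nu)$ is the identity and the last quantity is written $[e,F]_{\mathcal R}$.

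Let $NC(k)$ be the set of noncrossing partitions of $[k]=\{1,\ldots,k\}$, and let $\NCeven(k)$ consist of those whose blocks all have even size. If $\pi\in NC(k)$ and $i$ lies in the block $B$, let $d(i;\pi)$ count the elements of $\{i,\ldots,k\}$ that lie in blocks with minimum at most $\min B$. Let $o(\pi)$ count the $i\in[k]$ such that $i$ is not the minimum of its block and $d(i;\pi)$ is odd. For $u=(u_1,u_2,\ldots)$ and $c\in\C$, define
\[
m_k^A(u)\triangleq\sum_{\pi\in NC(k)}\prod_{B\in\pi}|B|u_{|B|},\qquad
m_k^{BC}(u;c)\triangleq\sum_{\pi\in\NCeven(k)}(1+c)^{o(\pi)}\prod_{B\in\pi}2^{|B|-1}|B|u_{|B|}.
\]
A partition in the subscript denotes a product over its parts, as in $m_\nu^A\triangleq\prod_im_{\nu_i}^A$.

Finally, consider an array $(c_\lambda(N))$ indexed by $\lambda\in\Gamma$ or $\lambda\in\even$, where we always set $c_\lambda(N)=0$ if $\ell(\lambda)>N$. We say that it \emph{has limit $\mathbf c=(c_{(k)})_k$ at scale $t=t(N)$} if, for every index $\lambda$,
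\[
\lim_{N\to\infty}\frac{c_\lambda(N)}{t^{\ell(\lambda)}}=
\begin{cases}c_{(k)}&\text{if }\lambda=(k),\\0&\text{if }\ell(\lambda)\geq2.\end{cases}
\]

\subsection{Bessel generating functions and related works}

If $F_N$ is the Bessel generating function of a random vector $a\in\C^N$ with sufficiently light tails, then $[p_\nu,F_N]_{\mathcal R}=\mathbb E[p_\nu(a)]$. The equivalences below therefore characterize a law of large numbers for $a$. Their proofs involve only formal power series.

The paper \cite{BCG22} proves such a characterization for type A in the regime where $\theta N$ has a finite limit, and it raises the question for fixed $\theta$. The paper \cite{Xu23} treats type BC in the corresponding regime. For $|\theta N|\to\infty$, the paper \cite{Yao21} obtains type A moments from the coefficients, and \cite{Yao25} proves both directions for all three types. The latter proof expands $[p_\lambda,p_\nu]_{\mathcal R}$ into sequences of derivatives and divided differences, identifies the dominant sequences, and shows that their contributions factor over the parts of $\lambda$.

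Cuenca and Xu \cite{CX25} give another proof for type A with fixed $\theta>0$. They use Dunkl operators in one direction and an expansion over constellations, derived from \cite{CD22}, in the other. Xu \cite{Xu26} develops these two tools further to characterize the central limit theorem.

\subsection{Main result}

The following statement is \cite[Theorem 1.2]{Yao25}.

\begin{theorem}\label{thm:main}
Suppose that $|\theta N|\to\infty$, $|\theta_0N|\to\infty$, and $\frac{\theta_1}{\theta_0N}\to c\in\C$ as $N\to\infty$. Fix complex sequences $\mathbf c=(c_{(k)})_k$ and $\mathbf d=(d_{(k)})_k$ and a number $d_0\in\C$.

\smallskip\noindent
(A): For $F_N=\exp\big(\sum_{\lambda\in\Gamma}c_\lambda(N)p_\lambda\big)$, conditions (a) and (b) are equivalent.
\begin{enumerate}
\item[(a)] The array $(c_\lambda(N))$ has limit $\mathbf c$ at scale $\theta N$.
\item[(b)] For every $\nu\in\Gamma$, $\displaystyle\frac{[p_\nu,F_N]_{A^{N-1}(\theta)}}{(\theta N)^{|\nu|}N^{\ell(\nu)}}\to m_\nu^A(\mathbf c)$.
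\end{enumerate}

\smallskip\noindent
(B): For $F_N=\exp\big(\sum_{\lambda\in\even}c_\lambda(N)p_\lambda\big)$, condition (c) implies condition (d). The converse holds if $c\neq-1$.
\begin{enumerate}
\item[(c)] The array $(c_\lambda(N))$ has limit $\mathbf c$ at scale $\theta_0N$.
\item[(d)] For every $\nu\in\even$, $\displaystyle\frac{[p_\nu,F_N]_{BC^N(\theta_0,\theta_1)}}{(\theta_0N)^{|\nu|}N^{\ell(\nu)}}\to m_\nu^{BC}(\mathbf c;c)$.
\end{enumerate}

\smallskip\noindent
(C): Let $\kappa_N\triangleq\prod_{j=1}^N(1+2(j-1)\theta)$ and
\[
F_N=\exp\Big(\sum_{\lambda\in\even}c_\lambda(N)p_\lambda\Big)+ed_0(N)+e\exp\Big(\sum_{\lambda\in\even}d_\lambda(N)p_\lambda\Big).
\]
Conditions (e) and (g) are equivalent. If $\kappa_N\neq0$ for all large $N$, then so are (f) and (h).
\begin{enumerate}
\item[(e)] The array $(c_\lambda(N))$ has limit $\mathbf c$ at scale $\theta N$.
\item[(f)] We have $d_0(N)\to d_0$, and the array $(d_\lambda(N))$ has limit $\mathbf d$ at scale $\theta N$.
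\item[(g)] For every $\nu\in\even$, $\displaystyle\frac{[p_\nu,F_N]_{D^N(\theta)}}{(\theta N)^{|\nu|}N^{\ell(\nu)}}\to m_\nu^{BC}(\mathbf c;0)$.
\item[(h)] We have $\kappa_N^{-1}[e,F_N]_{D^N(\theta)}\to d_0+1$, and for every $\nu\in\even$,
\[
\frac{[ep_\nu,F_N]_{D^N(\theta)}}{\kappa_N(\theta N)^{|\nu|}N^{\ell(\nu)}}\to m_\nu^{BC}(\mathbf d;0).
\]
\end{enumerate}
\end{theorem}

Parts (A) and (B) are proved together in Subsection~\ref{subsec:AB}, and part (C) is proved in Section~\ref{sec:D}. The argument also gives the extension in \cite{Yao25} that allows nonzero limits for $\ell(\lambda)\geq2$, see Theorem~\ref{thm:equivalence}.

\subsection{Proof method}

Consider type A, and use $q_k=\theta Np_k$ as coordinates. Condition (a) then says that $F_N$ converges coefficientwise to $\exp(\sum_kc_{(k)}q_k)$. On polynomials in $x_i,q_1,q_2,\ldots$, the operator $\D_i$ is given by a short exact formula. Reading off its limit shows that
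\[
\frac{1}{N(\theta N)^k}\sum_{i=1}^N\D_i^k\;\longrightarrow\;m_k^A\Big(\frac{\partial}{\partial q_1},\frac{\partial}{\partial q_2},\ldots\Big).
\]
The exponential is an eigenfunction of every operator with constant coefficients, which gives (b), including its product form. The converse holds because the $m_k^A$ generate the polynomial ring. Type BC is the same computation with even indices, and type D reduces to type BC.

Thus no sequences of operators have to be classified or estimated at finite $N$, and no separate factorization argument is needed. We also make no use of Jack polynomials, constellations, or the symmetry and integral formula of the Dunkl bilinear form.

Several ingredients come from earlier work. The exact formula is the \emph{Dunkl operator at infinity} of Sergeev and Veselov \cite[Sections 2 and 6]{SV15}, who used it to construct quantum integrals. Lemma~\ref{lem:lift} and \eqref{eq:average} are rescaled forms of their identities. Operators in power sum variables have been used to prove limit theorems for random partitions, see \cite{Mol15,Hua18,CDM23}, which rest on the operators of \cite{NS13}. Expressing moments through powers of a lowering operator plus a multiplication operator goes back to \cite{Voi86,Haa97}, and it appears for Dunkl operators in \cite{BCG22,Xu23}. The idea of obtaining the converse by inverting a limiting matrix, and the reduction of type D to type BC, are taken from \cite{Yao25}.

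Our contribution is the observation that the rescaled Sergeev--Veselov operators converge, and that this convergence replaces the asymptotic analysis in the earlier proofs. We prove everything that we use.

\subsection{Paper organization}

Section~\ref{sec:def} sets up the coordinates and recalls the encoding of noncrossing partitions by paths. Section~\ref{sec:ABC} treats types A and BC, and Section~\ref{sec:D} treats type D.

\section{Basic definitions and notation}\label{sec:def}

\subsection{Power sum coordinates}

We handle types A and BC simultaneously.
\begin{itemize}
\item In type A, set $r=1$, $\theta_0=\theta$, $\theta_1=0$, $c=0$, and $m_k=m_k^A$.
\item In type BC, set $r=2$ and $m_k=m_k^{BC}(\,\cdot\,;c)$.
\end{itemize}
In both cases, let $t\triangleq\theta_0N$ and $I\triangleq\{r,2r,3r,\ldots\}$. Then $1/t\to0$ and $\theta_1/t\to c$, and we only consider $N$ large enough that $t\neq0$. Let $\Gamma_I$ be the set of nonempty partitions with parts in $I$.

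Take independent variables $z$ and $q_k$ for $k\in I$, with $\deg z=1$ and $\deg q_k=k$. Put
\[
\Lambda\triangleq\C[q_k:k\in I],\qquad q_\lambda\triangleq\prod_iq_{\lambda_i},\qquad\nabla\triangleq(\partial/\partial q_k)_{k\in I}.
\]
Let $\Lambda_n$ be the degree $n$ part of $\Lambda$ and let $\widehat\Lambda\triangleq\prod_{n\geq0}\Lambda_n$ be the ring of formal power series in the $q_k$. The component of $G\in\widehat\Lambda$ in $\Lambda_n$ is $G[n]$. For $i\in[N]$, define the graded algebra homomorphism
\[
\phi_i:\Lambda[z]\to\C[x_1,\ldots,x_N],\qquad z\mapsto x_i,\quad q_k\mapsto tp_k.
\]
Its restriction $\phi$ to $\Lambda$ does not depend on $i$ and extends to $\widehat\Lambda$. We do not need these maps to be injective.

Every operator below shifts degrees by a fixed amount, and every graded piece is finite dimensional. A sequence of such operators \emph{converges} if it converges on each graded piece. Sums and compositions of convergent sequences converge to the sums and compositions of the limits.

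\subsection{Noncrossing partitions}

A \emph{\L ukasiewicz path} of length $k$ is a sequence $(y_1,\ldots,y_k)$ of integers $y_i\geq-1$ with nonnegative partial sums and total sum zero. The bijection in the next lemma is standard, see \cite[Lecture 9]{NS06}.

\begin{lemma}\label{lem:paths}
For $\pi\in NC(k)$, let $y_i=|B|-1$ if $i$ is the minimum of a block $B$, and let $y_i=-1$ otherwise. This defines a bijection from $NC(k)$ to the \L ukasiewicz paths of length $k$. If $y_i=-1$, then $y_1+\cdots+y_{i-1}=d(i;\pi)$.
\end{lemma}

\begin{proof}
The sum $y_1+\cdots+y_{i-1}$ counts the elements of $\{i,\ldots,k\}$ in blocks with minimum less than $i$, so $y$ is a \L ukasiewicz path. Suppose that $i\in B$ and $i\neq\min B$. As $\pi$ is noncrossing, any block $B'$ with $\min B<\min B'<i$ ends before $i$. This proves the last claim. It also shows that $\pi$ is recovered from $y$ by the following rule: if $y_i\geq0$, start a block of size $y_i+1$ at $i$; otherwise, add $i$ to the most recently started unfinished block.

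The rule can be applied to any \L ukasiewicz path, because the partial sums count the unfilled places. Its output is noncrossing, since a block receives no element while a block started after it is unfinished.
\end{proof}

\section{Leading order terms for types A and BC}\label{sec:ABC}

\begin{theorem}\label{thm:limit}
Let $k\in I$. There are linear operators $P_{k,N}$ on $\Lambda$, lowering degrees by $k$, such that
\begin{equation}\label{eq:intertwine}
\frac1{Nt^k}\sum_{i=1}^N\D_i^k\,\phi(f)=\phi(P_{k,N}f)\qquad\text{for all }f\in\Lambda,
\end{equation}
and $P_{k,N}\to m_k(\nabla)$ as $N\to\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:limit}}

On $\Lambda[z]$, define $U\triangleq\sum_{j\in I}jz^{j-1}\,\partial/\partial q_j$. Let $L_N$ be the $\Lambda$-linear operator with $L_N1=0$ and, for $a\geq1$,
\begin{equation}\label{eq:L}
L_Nz^a\triangleq\left(r+\frac{2\theta_1}{t}\mathbf 1\{a\text{ odd}\}+\frac at-\frac{r\lceil a/r\rceil}{N}\right)z^{a-1}+\frac r{Nt}\sum_{b\in I,\,b<a}q_bz^{a-1-b}.
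\end{equation}
Both operators lower degrees by one.

\begin{lemma}\label{lem:lift}
For $i\in[N]$, we have $t^{-1}\D_i\circ\phi_i=\phi_i\circ(L_N+U)$.
\end{lemma}

\begin{proof}
We check this on $z^af$ with $a\geq0$ and $f\in\Lambda$. Every reflection occurring in $\D_i$ fixes $\phi(f)$, so
\[
\D_i\big(x_i^a\phi(f)\big)=(\D_ix_i^a)\,\phi(f)+x_i^a\,\partial_i\phi(f).
\]
By the chain rule, the second term is $t\phi_i(Uz^af)$. For the first term, use
\[
\frac{x_i^a-(\pm x_j)^a}{x_i\mp x_j}=\sum_{b=0}^{a-1}x_i^{a-1-b}(\pm x_j)^b.
\]
In type BC both signs occur, so the terms with odd $b$ cancel and the others double. Hence, in both types and for $a\geq1$,
\begin{equation}\label{eq:monomial}
\D_ix_i^a=\big(a+2\theta_1\mathbf 1\{a\text{ odd}\}\big)x_i^{a-1}+r\theta_0\sum_{0\leq b<a,\ r\mid b}x_i^{a-1-b}(p_b-x_i^b),
\end{equation}
where $p_0=N$. The sum has $\lceil a/r\rceil$ terms, and $\theta_0=t/N$. Comparing with \eqref{eq:L} gives $\D_ix_i^a=t\phi_i(L_Nz^a)$, which also holds for $a=0$.
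\end{proof}

Let $E_N:\Lambda[z^r]\to\Lambda$ be the $\Lambda$-linear map with $E_N1=1$ and $E_Nz^a=q_a/(Nt)$ for $a\in I$. Since $\sum_ix_i^a=\phi(q_a)/t$, we have
\begin{equation}\label{eq:average}
\frac1N\sum_{i=1}^N\phi_i=\phi\circ E_N\qquad\text{on }\Lambda[z^r].
\end{equation}
The degree of each $q_j$ is divisible by $r$, and so is $k$. Thus $(L_N+U)^k$ maps $\Lambda$ into $\Lambda[z^r]$, and we may define $P_{k,N}\triangleq E_N(L_N+U)^k$ on $\Lambda$. Applying Lemma~\ref{lem:lift} $k$ times and then \eqref{eq:average} proves \eqref{eq:intertwine}.

Now let $N\to\infty$, so that $1/N\to0$, $1/t\to0$, and $\theta_1/t\to c$. Then $E_N$ converges to the map $E$ that sets $z=0$. By \eqref{eq:L}, $L_N$ converges to the $\Lambda$-linear operator $L$ given by
\[
L1=0,\qquad Lz^a=w_az^{a-1}\quad(a\geq1),\qquad
w_a\triangleq\begin{cases}r(1+c)&\text{if $a$ is odd},\\r&\text{if $a$ is even}.\end{cases}
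\]
Therefore $P_{k,N}\to E(L+U)^k$ on $\Lambda$.

To identify the limit, expand $E(L+U)^kf$ for $f\in\Lambda$ and follow the exponent of $z$. Each factor either lowers the exponent from $a\geq1$ to $a-1$ and contributes $w_a$, or raises it by $j-1$ for some $j\in I$ and contributes $j\,\partial/\partial q_j$. The exponent starts at zero, and $E$ keeps the terms in which it ends at zero. So the terms are indexed by the \L ukasiewicz paths of length $k$ whose nonnegative steps lie in $I-1$. By Lemma~\ref{lem:paths}, these correspond to the $\pi\in NC(k)$ with block sizes in $I$. The path of $\pi$ has $\sum_{B\in\pi}(|B|-1)$ down steps, of which $o(\pi)$ start at an odd exponent. Its term is therefore
\[
(1+c)^{o(\pi)}\prod_{B\in\pi}\Big(r^{|B|-1}|B|\frac{\partial}{\partial q_{|B|}}\Big)f.
\]
The sum of these terms is $m_k(\nabla)f$. \qed

\subsection{Proof of parts (A) and (B) of Theorem \ref{thm:main}}\label{subsec:AB}

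We first prove the equivalence for arbitrary series.

\begin{theorem}\label{thm:equivalence}
Let $G_N,G\in\widehat\Lambda$. Condition (i) implies condition (ii), and the converse holds if $c\neq-1$.
\begin{enumerate}
\item[(i)] For every $n\geq1$, $G_N[n]\to G[n]$.
\item[(ii)] For every $\nu\in\Gamma_I$, $\displaystyle\frac{[1]\D(p_\nu)\phi(G_N)}{t^{|\nu|}N^{\ell(\nu)}}\to[1]m_\nu(\nabla)G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n\in I$; for other $n\geq1$, we have $\Lambda_n=0$. For $g\in\Lambda_n$, define the vectors
\[
M_Ng\triangleq\big(P_{\nu_1,N}\cdots P_{\nu_{\ell(\nu)},N}\,g\big)_\nu,\qquad Mg\triangleq\big(m_\nu(\nabla)g\big)_\nu,
\]
indexed by the $\nu\in\Gamma_I$ with $|\nu|=n$. Their entries lie in $\Lambda_0=\C$. The same partitions index the basis $\{q_\nu\}$ of $\Lambda_n$, so $M_N$ and $M$ are square matrices of a fixed size. By Theorem~\ref{thm:limit}, $M_N\to M$, and condition (ii) for $|\nu|=n$ reads
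\[
M_N\,G_N[n]\to M\,G[n].
\]
This follows from $G_N[n]\to G[n]$. Conversely, if $M$ is invertible, then $M_N^{-1}$ exists for large $N$ and tends to $M^{-1}$, so the displayed limit implies $G_N[n]\to G[n]$.

It remains to show that $M$ is injective when $c\neq-1$. Give $u_j$ degree $j$. Then $m_k(u)$ is homogeneous of degree $k$. The partition with one block contributes a nonzero multiple of $u_k$ to it, and the other partitions involve only the $u_j$ with $j<k$. By induction on $k$, each $u_k$ with $k\in I$ is a polynomial in the $m_j$. Hence the $m_\nu$ with $|\nu|=n$ span the degree $n$ part of $\C[u_k:k\in I]$. If $Mg=0$, it follows that every monomial of degree $n$ in $\nabla$ annihilates $g$, and so $g=0$.
\end{proof}

\begin{proof}[Proof of parts (A) and (B)]
Apply Theorem~\ref{thm:equivalence} to
\[
G_N=\exp\Big(\sum_{\lambda\in\Gamma_I}\frac{c_\lambda(N)}{t^{\ell(\lambda)}}q_\lambda\Big),\qquad G=\exp\Big(\sum_{k\in I}c_{(k)}q_k\Big),
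\]
for which $\phi(G_N)=F_N$. Each coefficient of the exponential or logarithm of a formal series is a fixed polynomial in finitely many coefficients of that series. Thus (i) is equivalent to the coefficientwise convergence $\log G_N\to\log G$, which is (a) in type A and (c) in type BC. Since $\partial G/\partial q_k=c_{(k)}G$ and $[1]G=1$, we have $[1]m_\nu(\nabla)G=m_\nu(\mathbf c)$. Thus (ii) is (b) in type A and (d) in type BC. In type A, $c=0$, so the converse always holds.
\end{proof}

\begin{remark}
The same computation applies in the high temperature regime $\theta_0N\to\gamma_0\in\C$, $\theta_1\to\gamma_1\in\C$. Use $q_k\mapsto p_k$ in the definition of $\phi_i$, take $E_Nz^a=q_a/N$, and read $L_N$ from \eqref{eq:monomial} without dividing by $t$. The limit $L$ then has weights $w_a=a+r\gamma_0+2\gamma_1\mathbf 1\{a\text{ odd}\}$. So Theorems~\ref{thm:limit} and~\ref{thm:equivalence} hold with $t$ replaced by $1$ and with $m_k$ equal to the sum over paths with these weights. The coefficient of $u_k$ in $m_k$ is $kw_1\cdots w_{k-1}$, so the condition $c\neq-1$ is replaced by the condition that no $w_a$ vanishes.
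\end{remark}

\section{Leading order terms for type D}\label{sec:D}

In this section, $\D_i\triangleq\D_i(D^N(\theta))$ and $\D_i'\triangleq\D_i(BC^N(\theta,1))=\D_i+x_i^{-1}(1-\tau_i)$. We call a series \emph{even} if it lies in $\C[[x_1^2,\ldots,x_N^2]]$. The second identity below is the shift formula that \cite{Yao25} quotes from \cite{DJO94}. We verify it directly.

\begin{lemma}\label{lem:D}
Let $g$ and $h$ be even, and let $\nu$ be empty or an element of $\even$. Then
\[
[p_\nu,g+eh]_{D^N(\theta)}=[p_\nu,g]_{BC^N(\theta,0)},\qquad
[ep_\nu,g+eh]_{D^N(\theta)}=\kappa_N\,[p_\nu,h]_{BC^N(\theta,1)}.
\]
\end{lemma}

\begin{proof}
Only finitely many terms of $g$ and $h$ contribute, so we may assume that they are polynomials. From the definitions, $\D_i$ and $\D_i'$ anticommute with $\tau_i$ and commute with $\tau_j$ for $j\neq i$. Hence $\D(p_\nu)(eh)$ and $\D_1\cdots\D_N\D(p_\nu)g$ are odd in $x_1$ and have no constant term. This proves the first identity, and it allows us to discard $g$ in the second.

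Let $f$ be an even polynomial. Letting $\D_i$ act on rational functions, and using $\tau_i\tau_js_{ij}f=s_{ij}f$, we get
\[
\D_if=\partial_if+x_iS,\qquad\D_i(f/x_i)=\partial_i(f/x_i)+S,\qquad\text{where }S\triangleq2\theta\sum_{j\neq i}\frac{f-s_{ij}f}{x_i^2-x_j^2}.
\]
Therefore $(\D_i+x_i^{-1})(f/x_i)=x_i^{-1}\D_if$. Every reflection occurring in $\D_i$ fixes $e$, so $e^{-1}\D_ie=\D_i+x_i^{-1}$ as operators. It follows that
\[
e^{-1}\D_i^2(ef)=(\D_i+x_i^{-1})(\D_if+f/x_i)=(\D_i+2x_i^{-1})\D_if=(\D_i')^2f,
\]
where the last step uses that $f$ is even and $\D_if$ is odd in $x_i$. The polynomial $(\D_i')^2f$ is again even, so we can iterate to obtain $\D(p_\nu)(eh)=e\,\D'(p_\nu)h$.

The operator $\D_1\cdots\D_N$ lowers degrees by $N$, so only the constant term of $\D'(p_\nu)h$ contributes to $[ep_\nu,eh]_{D^N(\theta)}$. It remains to check that $\D_1\cdots\D_Ne=\kappa_N$. This follows from
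\[
\D_k(x_1\cdots x_k)=(1+2(N-k)\theta)\,x_1\cdots x_{k-1}\qquad(1\leq k\leq N),
\]
in which the derivative contributes $1$, each $j>k$ contributes $2\theta$, and each $j<k$ contributes $0$.
\end{proof}

\begin{proof}[Proof of part (C) of Theorem \ref{thm:main}]
Write $F_N=g_N+e(d_0(N)+h_N)$, where $g_N$ and $h_N$ are the two exponentials. By the first identity of Lemma~\ref{lem:D}, conditions (e) and (g) are conditions (c) and (d) for $g_N$ with $(\theta_0,\theta_1)=(\theta,0)$. Here $c=0$, so they are equivalent by part (B).

Suppose that $\kappa_N\neq0$. The second identity gives
\[
\kappa_N^{-1}[e,F_N]_{D^N(\theta)}=d_0(N)+1,\qquad
\kappa_N^{-1}[ep_\nu,F_N]_{D^N(\theta)}=[p_\nu,h_N]_{BC^N(\theta,1)}\quad(\nu\in\even).
\]
So the first assertions of (f) and (h) are equivalent. Their second assertions are conditions (c) and (d) for $h_N$ with $(\theta_0,\theta_1)=(\theta,1)$. Here $c=\lim_{N\to\infty}1/(\theta N)=0$, so part (B) applies again.
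\end{proof}

\end{document}
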